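\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\efc}{\overline{\Gamma^*_n}}
\newcommand{\PS}{\overline{\Psi^*_\Sigma}}
\newcommand{\Pp}{\overline{\Psi^*_p}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newenvironment{pf}{\par\textit{Proof:} }{\hfill$\Box$\par}

\begin{document}

\title{A Semialgebraic Dichotomy for Symmetrical Entropy Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The entropy function of $n$ random variables lists the joint entropies of all
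their subsets. For a group $\Sigma$ of permutations of the variables, let
$\Psi^*_\Sigma$ be the set of entropy functions fixed by $\Sigma$. When $n\ge4$
and $\Sigma$ is the group of a partition, Chen and Yeung showed that
Shannon-type inequalities describe the closure of $\Psi^*_\Sigma$ exactly for
the partitions of type $[n]$ and $[1,n-1]$.

In this paper, we prove that for every other partition the closure is not
semialgebraic. No finite system of linear or polynomial inequalities describes
it, even with auxiliary variables. We then prove the same alternative for every
permutation group of degree $n\ge16$. Either the group contains the alternating
group on $n-1$ of the variables, and Shannon-type inequalities suffice, or the
closure of $\Psi^*_\Sigma$ is not semialgebraic. The question remains open for
finitely many groups of smaller degree.
\end{abstract}

\section{Introduction}

Write $\N=\{1,\dots,n\}$, and let $X_i$, $i\in\N$, be finitely valued random
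variables. Their \emph{entropy function} is the vector
$\h\in\mathbb{R}^{2^\N}$ with entries $\h(A)=H(X_A)$, $A\subset\N$. Logarithms
are to base $2$. These vectors form the \emph{entropy region} $\Gamma^*_n$. Its
closure $\efc$ is a convex cone \cite{ZY97}. It lies in the polyhedral cone
$\Gamma_n$ of monotone submodular functions vanishing at $\emptyset$, which is
the cone cut out by the Shannon-type inequalities.

The two cones agree for $n\le3$ \cite{ZY97}. For $n\ge4$, Zhang and Yeung
\cite{ZY98} proved that they differ, and Mat\'u\v{s} \cite{M07a} proved that
$\efc$ is not polyhedral. G\'omez, Mej\'ia and Montoya \cite{GMM17} studied
whether finitely many polynomial inequalities could describe it. Takahashi
\cite{T26} recently showed that they cannot: $\overline{\Gamma^*_4}$ is not
semialgebraic. Csirmaz \cite{Cs26} gave a simplified proof, which sets a family
of inequalities of Dougherty, Freiling and Zeger \cite{DFZ11} against
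distributions built from Ruzsa--Szemer\'edi graphs \cite{RS78}.

A problem with a symmetry group $\Sigma$ often requires only the set
$\Psi^*_\Sigma$ of entropy functions fixed by $\Sigma$. Its closure can be much
simpler than $\efc$. We call the closure \emph{Shannon-tight} if Shannon-type
inequalities describe it. Chen and Yeung \cite{CY16} considered the group that
permutes each block of a partition $p$ of $\N$. For $n\ge4$ they proved that the
region is Shannon-tight exactly when $p$ has one block, or has two blocks of
which one is a singleton. They raised two further problems: to describe the
region for the other partitions, and to treat general permutation groups.
Shannon-tightness has since been decided for groups of degree $4$ and $5$ by
Apte, Chen and Walsh \cite{ACW16}, for degrees $6$ and $7$ by Li, Liu and Chen
\cite{LLC24}, and for cyclic and dihedral groups in \cite{ACW16,CSLT16}. The
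negative results in these papers show that some non-Shannon-type inequality is
needed. They leave open whether finitely many would be enough.

In this paper, we show that finitely many are not enough. Theorem
\ref{thm:part} states that a partition-symmetrical region which is not
Shannon-tight is not semialgebraic. Theorem \ref{thm:group} extends this to all
permutation groups of degree at least $16$, and identifies the groups on each
side.

Our starting point is \cite{Cs26}. We use the growth argument of that paper,
and our distributions generalize the one given there. That distribution has a
$[2,2]$-symmetrical entropy function, so the case $p=[2,2]$ is essentially
contained in \cite{Cs26}. In general, however, the result for $\efc$ does not
pass to a symmetrical region. Averaging over the group mixes a four-variable
example with all of its translates, and for $p=[n]$ this erases it completely.
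We therefore construct distributions on all $n$ variables for which each
translate either reproduces the example or contributes a negligible amount. This
works whenever the group preserves a suitable graph or a suitable
constant-weight code. We then show that every group in question preserves one of
the two.

Section \ref{sec:pre} collects background on semialgebraic sets, codes and
groups. Section \ref{sec:form} states the main theorems. Section
\ref{sec:frames} constructs the distributions and derives the two criteria, and
Section \ref{sec:proof} applies them. Section \ref{sec:disc} gives consequences
and describes what remains open. The main symbols are as follows.

\begin{center}
\begin{tabular}{lll}
\hline
$\dist(A,B)$ & $|A\setminus B|$, for sets of equal size & Section \ref{sec:pre}\\
$\Sigma_n$, $\Alt(\M)$ & symmetric group on $\N$, alternating group on $\M$ & Section \ref{sec:pre}\\
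$\fix_\Sigma$ & set functions fixed by $\Sigma$ & Section \ref{sec:form}\\
$\Psi^*_\Sigma$, $\Psi_\Sigma$ & $\Gamma^*_n\cap\fix_\Sigma$, $\Gamma_n\cap\fix_\Sigma$ & Section \ref{sec:form}\\
$\square_F$, $\Delta_F$ & linear functionals attached to a frame $F$ & Section \ref{sec:frames}\\
\hline
\end{tabular}
\end{center}

\section{Preliminaries}
\label{sec:pre}

\subsection{Semialgebraic set}

A subset of a Euclidean space is \emph{semialgebraic} if it is a finite Boolean
combination of sets defined by polynomial inequalities with real coefficients. A
function is semialgebraic if its graph is. Polyhedral cones are semialgebraic.
We use the Tarski--Seidenberg theorem and the existence of Puiseux expansions in
the following form.

\begin{proposition}[\cite{BCR98}]
\label{prop:sa}
A set defined from semialgebraic sets by Boolean operations and quantifiers over
real variables is semialgebraic. If $\varphi:(0,1)\to\mathbb{R}$ is
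semialgebraic and positive near $0$, then there are $\gamma>0$ and
$\theta\in\mathbb{Q}$ such that $\varphi(\epsilon)/\epsilon^\theta\to\gamma$ as
$\epsilon\to0$.
\end{proposition}

\subsection{Graph and code}

\begin{definition}[Lonely edge]
An edge $\{a,b\}$ of a graph is \emph{lonely} if there are two further vertices
$c,d$ such that it is the only edge inside $\{a,b,c,d\}$.
\end{definition}

Let $\M$ be a set of size $m$. On its $z$-subsets, $\dist(A,B)=|A\setminus B|$
is a metric.

\begin{definition}[Imperfect code]
A \emph{code} is a nonempty family of $z$-subsets of $\M$ whose distinct members
have distance at least $3$. It is \emph{imperfect} if some $z$-subset of $\M$
has distance at least $2$ from every member.
\end{definition}

\begin{proposition}
\label{prop:imp}
A code is imperfect in each of the following cases:
\begin{enumerate}
\item $2\le z\le m-2$, and distinct members have distance at least $4$;
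\item $1+z(m-z)$ has a prime factor larger than $m$.
\end{enumerate}
\end{proposition}
\begin{pf}
In the first case, take a set at distance $2$ from one member and use the
triangle inequality. In the second case, the balls of radius $1$ about the
members are disjoint and have $1+z(m-z)$ elements each. This number does not
divide $\binom mz$, so the balls miss some $z$-subset.
\end{pf}

\subsection{Group action}

Let $\Sigma_n$ be the symmetric group on $\N$. For $\M\subset\N$, let $\Alt(\M)$
be the group of even permutations that fix every point outside $\M$. A
permutation group is \emph{$2$-homogeneous} if it is transitive on unordered
pairs. A \emph{Steiner system} $S(t,z,m)$ is a family of $z$-subsets of an
$m$-set that covers every $t$-subset exactly once.

A $2$-homogeneous group is either $2$-transitive or affine \cite{K72}. The
$2$-transitive groups are known through the classification of finite simple
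groups. For the list and the associated geometries, see
\cite[Ch.~6 and Sec.~7.7]{DM96}; for the last item below, see
\cite{H69,HPPT93}.

\begin{proposition}
\label{prop:class}
A $2$-homogeneous group of degree $m\ge15$ that does not contain the alternating
group is, after relabeling the points, a subgroup of one of the following:
\begin{enumerate}
\item $\mathrm{AGL}_e(r)$ on $\F_r^e$, where $r$ is prime;
\item $\mathrm{P\Gamma L}_e(r)$, $e\ge2$, on the one-dimensional subspaces of
$\F_r^e$;
\item the automorphism group of a Steiner system $S(2,r+1,r^3+1)$ with $r\ge3$
(unitary and Ree groups), $S(3,r+1,r^2+1)$ with $r\ge8$ (Suzuki groups), or
$S(3,6,22)$, $S(4,7,23)$, $S(5,8,24)$ (Mathieu groups);
\item $\mathrm{Sp}_{2e}(2)$, $e\ge3$, on the $m=2^{e-1}(2^e\pm1)$ quadratic
forms on $\F_2^{2e}$ that polarize to the symplectic form and have exactly $m$
zeros;
\item $\mathrm{HS}$ on $176$ points, which preserves a symmetric
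$2$-$(176,50,14)$ design, or $\mathrm{Co}_3$ on $276$ points, which preserves a
binary linear code of minimum weight $100$.
\end{enumerate}
\end{proposition}

\section{Problem Formulation}
\label{sec:form}

A permutation $\sigma$ acts on set functions by $\sigma(\h)(A)=\h(\sigma(A))$.
For a subgroup $\Sigma$ of $\Sigma_n$, let $\fix_\Sigma$ be the space of
functions fixed by all its elements, and put
\[
\Psi^*_\Sigma=\Gamma^*_n\cap\fix_\Sigma,\qquad
\Psi_\Sigma=\Gamma_n\cap\fix_\Sigma .
\]
When $\Sigma$ consists of all permutations that map each block of a partition
$p$ to itself, we use the subscript $p$. We name a partition by its list of
block sizes. The theorem to be strengthened is the following.

\begin{proposition}[Chen and Yeung {\cite[Theorem 1]{CY16}}]
\label{prop:CY}
Let $n\ge4$. Then $\Pp=\Psi_p$ holds exactly for $p=[n]$ and $p=[1,n-1]$.
\end{proposition}

\begin{theorem}
\label{thm:part}
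Let $n\ge4$ and let $p$ be a partition of $\N$. Then $\Pp$ is semialgebraic if
and only if $p=[n]$ or $p=[1,n-1]$. In these cases $\Pp=\Psi_p$.
\end{theorem}

\begin{theorem}
\label{thm:group}
Let $n\ge16$ and let $\Sigma$ be any subgroup of $\Sigma_n$. Then $\PS$ is
semialgebraic if and only if $\Sigma$ contains $\Alt(\N\setminus\{i\})$ for some
$i\in\N$. In this case $\PS=\Psi_\Sigma$.
\end{theorem}

The cone $\Psi_\Sigma$ is polyhedral. Hence, in the setting of either theorem,
being Shannon-tight, being polyhedral and being semialgebraic are equivalent.
The ``if'' parts follow from Proposition \ref{prop:CY}. The ``only if'' parts
are obtained from Theorem \ref{thm:crit} and Lemmas \ref{lem:not2} and
\ref{lem:two}. Theorem \ref{thm:part} does not depend on Proposition
\ref{prop:class}.

\section{Unstable Frames of $\PS$}
\label{sec:frames}

\subsection{An obstruction to semialgebraicity}

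The first lemma appears in \cite{CY16} for partitions.

\begin{lemma}
\label{lem:cl}
For every $\Sigma$, we have $\PS=\efc\cap\fix_\Sigma$. In particular, $\PS$ is a
convex cone, and it contains $\sum_{\sigma\in\Sigma}\sigma(\h)$ for every
$\h\in\efc$.
\end{lemma}
\begin{pf}
The inclusion from left to right is clear. The relative interior of $\efc$ lies
in $\Gamma^*_n$ \cite[Theorem 1]{M07b}. Summing the images under $\Sigma$ of one
of its points gives a relative interior point $\h_0\in\fix_\Sigma$. If
$\h\in\efc\cap\fix_\Sigma$ and $\epsilon>0$, then $\h+\epsilon\h_0$ is again a
relative interior point, so it belongs to $\Psi^*_\Sigma$. Let $\epsilon\to0$.
\end{pf}

A \emph{frame} $F=(K;a,b;c,d)$ consists of a set $K\subset\N$ and four distinct
elements outside $K$. We write unions by juxtaposition. For a set function $\h$,
put
\[
(i,j|S)=\h(KSi)+\h(KSj)-\h(KS)-\h(KSij).
\]
The Ingleton expression of the frame is
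\begin{align*}
\square_F(\h)={}&(a,b|c)+(a,b|d)+(c,d|\emptyset)-(a,b|\emptyset)\\
={}&\h(Kab)+\h(Kac)+\h(Kad)+\h(Kbc)+\h(Kbd)\\
&-\h(Ka)-\h(Kb)-\h(Kcd)-\h(Kabc)-\h(Kabd).
\end{align*}
We compare it with
\[
\Delta_F(\h)=(a,c|b)+(b,c|a)+(a,d|b)+(b,d|a).
\]
The next inequality is a weakened form of \cite[Theorem 10]{DFZ11}.

\begin{lemma}
\label{lem:dfz}
For every frame $F$, every $\h\in\efc$ and every integer $s\ge1$,
\[
-\square_F(\h)\le s\,\Delta_F(\h)+\frac{\h(\N)}{2^s-1}.
\]
\end{lemma}
\begin{pf}
A proof is given in Appendix A.
\end{pf}

\begin{definition}[Unstable frame]
A frame $F$ is \emph{unstable} for $\Sigma$ if there is a sequence in $\PS$
along which $\Delta_F$ tends to $0$ and $\square_F$ tends to a negative number.
\end{definition}

The following is the growth argument of \cite{Cs26}, carried out inside
$\fix_\Sigma$.

\begin{lemma}
\label{lem:test}
If $\Sigma$ has an unstable frame $F$, then $\PS$ is not semialgebraic.
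\end{lemma}
\begin{pf}
For $0<\epsilon<1$, define
\[
\varphi(\epsilon)=\max\{-\square_F(\h):\ \h\in\PS,\ \h(\N)\le1,\
\Delta_F(\h)\le\epsilon\}.
\]
The maximum is taken over a nonempty compact set. Lemma \ref{lem:dfz} with
$s=\lceil\log(1+1/\epsilon)\rceil$ gives $\varphi(\epsilon)\le(s+1)\epsilon$.
Thus $\varphi(\epsilon)=O(\epsilon\log(1/\epsilon))$ as $\epsilon\to0$.

Let $C>0$. Since $F$ is unstable and $\PS$ is a cone, some $\h\in\PS$ has
$-\square_F(\h)\ge C$ and $\Delta_F(\h)\le1$. For all small $\epsilon$ the point
$\epsilon\h$ is feasible, so $\varphi(\epsilon)\ge C\epsilon$. Thus
$\varphi(\epsilon)/\epsilon\to\infty$.

If $\PS$ were semialgebraic, then $\varphi$ would be semialgebraic. Its exponent
in Proposition \ref{prop:sa} would satisfy $\theta\ge1$ by the first estimate
and $\theta<1$ by the second.
\end{pf}

\subsection{A family of almost entropic functions}

We first combine Shamir's polynomial sharing \cite{S79} with Behrend's sphere
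argument \cite{B46}. In place of one norm, we fix a whole Gram matrix.
Asymptotic notation refers to $q\to\infty$ with all other parameters fixed, and
$L=q\log q$.

\begin{lemma}
\label{lem:beh}
Let $2\le\rho\le k$. For each integer $q\ge2$ there are random variables
$U_0,U_1,\dots,U_k$ with the following properties.
\begin{enumerate}
\item Any $\rho$ of them determine all the others.
\item $H(U_J)=\min\{|J|,\rho\}L+o(L)$ for all $J\subset\{0,\dots,k\}$.
\item Let $S_j$ be the set of values of $U_0$ that have positive probability
given the observed value of $U_j$. If $J\subset\{1,\dots,k\}$ and $|J|\ge\rho$,
then $\bigcap_{j\in J}S_j=\{U_0\}$.
\end{enumerate}
\end{lemma}
\begin{pf}
Consider the $\rho$-tuples of vectors in $\{1,\dots,q\}^q\subset\mathbb{R}^q$.
All inner products are integers between $1$ and $q^3$, so at most $q^{3\rho^2}$
Gram matrices occur. Choose a most frequent one, and let
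$T=(T_0,\dots,T_{\rho-1})$ be uniform on the tuples with that Gram matrix. Then
$H(T)=\rho L-O(\log q)$. Put
\[
U_j=T_0+jT_1+\dots+j^{\rho-1}T_{\rho-1},\qquad 0\le j\le k .
\]
Vandermonde matrices are invertible, so each $T_i$ is a fixed real linear
combination of any given $\rho$ of the $U_j$. This proves 1), and 2) for
$|J|\ge\rho$.

The coordinates of $U_j$ are positive integers not exceeding $\rho k^\rho q$.
Hence $H(U_j)\le L+o(L)$, which gives the upper bound in 2) for $|J|<\rho$.
Extending $J$ to a set of size $\rho$ gives
$H(T)\le H(U_J)+(\rho-|J|)L+o(L)$, which is the lower bound.

For 3), clearly $U_0\in S_j$ for all $j$. Every inner product
$\langle U_i,U_j\rangle$ is constant, because the Gram matrix of $T$ is. So if
$v\in S_j$ for all $j\in J$, then
\[
\langle v,v\rangle=\langle U_0,U_0\rangle,\qquad
\langle v,U_j\rangle=\langle U_0,U_j\rangle\quad(j\in J).
\]
As $U_0$ is a linear combination of the $U_j$ with $j\in J$, it follows that
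$\langle v,U_0\rangle=\langle U_0,U_0\rangle$. Therefore $\|v-U_0\|^2=0$.
\end{pf}

For $n=4$ and $|Z|=\rho=2$, the construction in the next lemma is that of
\cite[Section 5]{Cs26}.

\begin{lemma}
\label{lem:wit}
Let $Z\subset\N$ be nonempty and let $2\le\rho\le n-|Z|$. There are
$\h_q\in\efc$ such that the functions $\g_q(A)=\h_q(\N)-\h_q(A)$ satisfy
\begin{align}
\g_q(A)&\to0 &&\text{if } |A\setminus Z|\ge\rho, \label{eq:far}\\
\g_q(A)&\to\max\{0,\ |Z|+\rho-1-|A|\} &&\text{if } |Z\setminus A|\le1.
\label{eq:near}
\end{align}
\end{lemma}
\begin{pf}
Relabel so that $\N\setminus Z=\{1,\dots,k\}$, and take $U=(U_0,\dots,U_k)$ from
Lemma \ref{lem:beh}. Let $V$ be the set of values of $U_0$, and let
$\mathbf 1_v\in\F_2^V$ be the unit vector at $v$. Given $U$, choose
$(X_i)_{i\in Z}$ uniformly among the tuples of vectors in $\F_2^V$ that satisfy
\begin{equation}
\label{eq:sum}
\sum_{i\in Z}X_i=\mathbf 1_{U_0}.
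\end{equation}
For $j\notin Z$, put
\[
X_j=\Bigl(U_j,\ \bigl(X_i(v)\bigr)_{i\in Z,\ v\in V\setminus S_j}\Bigr).
\]
Let $\h_q$ be the entropy function of $X_\N$ divided by $L$. Then
$\g_q(A)=H(X_\N|X_A)/L$. Write $J=A\setminus Z$.

Suppose that $|J|\ge\rho$. Then $X_A$ determines $U$. By Lemma
\ref{lem:beh}(3), each $v\ne U_0$ lies outside some $S_j$ with $j\in J$. So $X_A$
also determines $X_i(v)$ for all $i\in Z$ and $v\ne U_0$. Only the bits
$X_i(U_0)$ remain, and $H(X_\N|X_A)\le|Z|$. This proves \eqref{eq:far}, and also
\eqref{eq:near} when $|J|\ge\rho$.

Now suppose that $|J|<\rho$ and that $A\supset Z\setminus\{i\}$ for some
$i\in Z$. The variable $R=X_{Z\setminus\{i\}}$ is independent of $U$. By
\eqref{eq:sum}, $X_\N$ and $(U,R)$ determine each other. For $v\notin S_j$ we
have $v\ne U_0$, so $X_i(v)$ is the sum of the $X_l(v)$ with
$l\in Z\setminus\{i\}$. Hence $X_j$ is a function of $(U_j,R)$ for each
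$j\notin Z$.

Consequently, $X_A$ is equivalent to $(U_J,R)$ if $i\notin A$, and to
$(U_0,U_J,R)$ if $i\in A$. By Lemma \ref{lem:beh}(2), $\g_q(A)$ tends to
$\rho-|J|$ in the first case and to $\rho-|J|-1$ in the second. In both cases
the limit is $|Z|+\rho-1-|A|$.
\end{pf}

\subsection{Two criteria}

\begin{theorem}
\label{thm:crit}
Suppose that $\Sigma$ preserves a graph on $\N$ with a lonely edge, or an
imperfect code on $\N$. Then $\PS$ is not semialgebraic.
\end{theorem}
\begin{pf}
In each case we choose a set $Z$, an integer $\rho$ and a frame $F$. We take
$\h_q$ from Lemma \ref{lem:wit} and show that, for every $\sigma\in\Sigma$,
\begin{equation}
\label{eq:goal}
\Delta_F(\sigma(\h_q))\to0,\qquad
\square_F(\sigma(\h_q))\to
\begin{cases}-1&\text{if }\sigma(Z)=Z,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
The sums $\sum_\sigma\sigma(\h_q)$ lie in $\PS$ by Lemma \ref{lem:cl}. By
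\eqref{eq:goal} they show that $F$ is unstable, and Lemma \ref{lem:test}
completes the proof.

Fix $\sigma$ and put $Z'=\sigma^{-1}(Z)$. The functions $\sigma(\g_q)$ satisfy
\eqref{eq:far} and \eqref{eq:near} with $Z'$ in place of $Z$. Let $\g(A)$ denote
their limit at $A$.

The functionals $\square_F$ and $\Delta_F$ involve ten sets. One is $Kcd$, which
has coefficient $-1$ in $\square_F$ and does not occur in $\Delta_F$. Each of
the other nine contains $Ka$ or $Kb$. Both functionals vanish on affine
functions of $|A|$. In particular, their values at $\sigma(\h_q)$ are the
negatives of their values at $\sigma(\g_q)$. It therefore suffices to verify two
statements:
\begin{itemize}
\item if $Z'\ne Z$, then $\g(A)$ is an affine function of $|A|$ on the ten sets;
\item if $Z'=Z$, the same holds except that $\g(Kcd)$ is smaller by $1$.
\end{itemize}

\emph{1) A graph with a lonely edge:} Let $\{a,b\}$ be the only edge inside
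$\{a,b,c,d\}$. Take
\[
Z=\{a,b\},\qquad \rho=n-2,\qquad K=\N\setminus\{a,b,c,d\}.
\]
The set $Z'$ is an edge. The complement of each of the nine sets lies in
$\{b,c,d\}$ or in $\{a,c,d\}$, and so contains no edge. Thus \eqref{eq:near}
applies and gives $\g(A)=n-1-|A|$ on these sets. If $Z'\ne Z$, it also applies
to $Kcd=\N\setminus Z$, where it gives $1$. If $Z'=Z$, then \eqref{eq:far} gives
$\g(Kcd)=0$.

\emph{2) An imperfect code of $z$-sets:} Start from a $z$-set at distance at
least $2$ from the code, and move it toward a member by exchanging one element
at a time. At some stage we have a set $Y$ whose distance from the code is
exactly $2$. Let $Z$ be a nearest member, and take
\[
\rho=2,\qquad K=Z\cap Y,\qquad Z=Kab,\qquad Y=Kcd .
\]
If $Z'=Z$, then \eqref{eq:near} gives $\g(A)=z+1-|A|$ on the nine sets, while
\eqref{eq:far} gives $\g(Kcd)=0$ in place of $1$. If $Z'\ne Z$, then $Z'$ is
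another member of the code. Hence $|Z\setminus Z'|\ge3$ and
$|Y\setminus Z'|\ge2$. Each of $Ka$, $Kb$ and $Kcd$ therefore has at least two
elements outside $Z'$. By \eqref{eq:far}, $\g$ vanishes on all ten sets.
\end{pf}

\section{Proofs of Theorems \ref{thm:part} and \ref{thm:group}}
\label{sec:proof}

\subsection{Proof of the ``if'' parts}

For Theorem \ref{thm:part}, this is Proposition \ref{prop:CY}. For Theorem
\ref{thm:group}, suppose that $\Sigma\supset\Alt(\N\setminus\{i\})$, and let
$p=\{\{i\},\N\setminus\{i\}\}$. This alternating group is transitive on the
subsets of $\N\setminus\{i\}$ of each size, so $\fix_\Sigma\subset\fix_p$.
Proposition \ref{prop:CY} gives $\Psi_\Sigma\subset\Psi_p\subset\efc$. By Lemma
\ref{lem:cl}, $\PS=\Psi_\Sigma$. \hfill$\Box$

\subsection{Proof of the ``only if'' parts}

\emph{1) Partitions:}

\begin{lemma}
\label{lem:orb}
Let $n\ge4$. If the partition of $\N$ into orbits of $\Sigma$ is neither $[n]$
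nor $[1,n-1]$, then $\PS$ is not semialgebraic.
\end{lemma}
\begin{pf}
Every orbit has at most $n-2$ elements. Let $Z$ be an orbit with at least two
elements, or any pair if all orbits are singletons. Then $\{Z\}$ is a
$\Sigma$-invariant code, and it is imperfect by Proposition \ref{prop:imp}(1).
Apply Theorem \ref{thm:crit}.
\end{pf}

The orbits of the group of a partition are its blocks. Hence Lemma
\ref{lem:orb} completes the proof of Theorem \ref{thm:part}.

\emph{2) General groups:}

\begin{lemma}
\label{lem:not2}
Let $\Sigma$ be transitive but not $2$-homogeneous on a set $\M$ of size
$m\ge10$. Then $\Sigma$ preserves a graph on $\M$ with a lonely edge, or an
imperfect code on $\M$.
\end{lemma}
\begin{pf}
An orbit on pairs is an invariant regular graph $\Lambda$ that is neither empty
nor complete. The same is true of its complement. Assume that neither graph has
a lonely edge. Then, in either graph, no four vertices span exactly one or
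exactly five edges.

We first show that one of the graphs has a clique of size $4$. One of them, say
$\Lambda$, has degree at least $5$. Suppose that $\Lambda$ has no such clique,
and fix a vertex $x$. Any three neighbors of $x$ span at most one edge, since
otherwise they would span five or six edges together with $x$. So the
neighborhood of $x$ consists of disjoint edges and isolated vertices, and it has
at least three components. An edge in it would be lonely. The neighborhood is
therefore a clique of the complement.

We may now assume that $\Lambda$ has a largest clique $Q$ of size $w\ge4$. The
set $Q'=\M\setminus Q$ is nonempty. A vertex of $Q'$ has a non-neighbor in $Q$.
It therefore has at most one neighbor in $Q$, as two neighbors would give four
vertices spanning five edges. Any two vertices of $Q'$ then have two common
non-neighbors in $Q$, and must be adjacent to avoid a lonely edge. Hence $Q'$ is
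a clique and $|Q'|\le w$. Looking at a vertex of $Q'$, we see that the degree of
$\Lambda$ is at most $w$.

A clique of size $w$ meeting both $Q$ and $Q'$ would have exactly one vertex in
$Q$. That vertex would have degree at least $2(w-1)>w$, which is impossible. By
transitivity, some clique of size $w$ meets $Q'$, so it equals $Q'$. Thus
$\{Q,Q'\}$ is the family of all largest cliques, and it is invariant. It is an
imperfect code by Proposition \ref{prop:imp}(1).
\end{pf}

\begin{lemma}
\label{lem:two}
Let $\Sigma$ be $2$-homogeneous on a set $\M$ of size $m\ge15$, and suppose that
it does not contain $\Alt(\M)$. Then $\Sigma$ preserves an imperfect code on
$\M$.
\end{lemma}
\begin{pf}
The codes are constructed in Appendix B.
\end{pf}

To finish the proof of Theorem \ref{thm:group}, let $n\ge16$ and suppose that
$\Sigma$ contains no $\Alt(\N\setminus\{i\})$. By Lemma \ref{lem:orb}, we may
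assume that $\Sigma$ has an orbit $\M$ with $|\M|\ge n-1\ge15$. The group acts
faithfully on $\M$ and does not contain $\Alt(\M)$. Lemmas \ref{lem:not2} and
\ref{lem:two} give an invariant graph with a lonely edge, or an invariant
imperfect code, on $\M$. Either one keeps its property on $\N$, where a point
outside $\M$ is treated as an isolated vertex of the graph. By Theorem
\ref{thm:crit}, $\PS$ is not semialgebraic. \hfill$\Box$

\section{Discussion}
\label{sec:disc}

\subsection{Applications}

Outer bounds for symmetrical problems are often computed by adjoining auxiliary
random variables and solving a linear program. The feasible set of a fixed
linear or semidefinite program is semialgebraic, and so are its projections.
Hence no such program describes $\PS$ exactly in the negative cases of Theorems
\ref{thm:part} and \ref{thm:group}. This applies already to $p=[2,n-2]$, where
$\fix_p$ has dimension only $3(n-1)$.

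Theorem \ref{thm:crit} needs no assumption on the degree. For example, it
settles the cyclic and dihedral groups, whose regions were shown in
\cite{ACW16} not to be Shannon-tight for $n\ge6$.

\begin{corollary}
Let $\Sigma$ be the rotation group or the full symmetry group of a regular
$n$-gon, acting on the vertices. Then $\PS$ is semialgebraic if and only if
$n\le5$.
\end{corollary}
\begin{pf}
For $n\le5$ the cyclic region is Shannon-tight \cite{CSLT16}, and then so is the
dihedral region by Lemma \ref{lem:cl}. For $n=6$, the three long diagonals form
an invariant graph with a lonely edge. For $n\ge7$, the vertices $1,2,4,6$ span
exactly one side of the polygon.
\end{pf}

\subsection{Further research}

We have not proved that every permutation group has a region that is either
Shannon-tight or not semialgebraic. By Lemmas \ref{lem:orb}--\ref{lem:two}, a
counterexample would have an orbit of size $m$ with $n-1\le m\le14$, and would be
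$2$-homogeneous on that orbit if $m\ge10$. This leaves finitely many groups. For
instance, we do not know whether the region of the Mathieu group $M_{12}$ on $12$
points is semialgebraic.

The explicit condition in Theorem \ref{thm:group} does need a lower bound on
$n$. Both $\mathrm{PSL}_2(5)$ on six points and $\mathrm{AGL}_1(7)$ on seven
points have Shannon-tight regions \cite{LLC24}.

\section*{Appendix}

\subsection*{A. Proof of Lemma \ref{lem:dfz}}

Let $a,b,c,d$ now denote four random variables, and let $\square$ and $\Delta$
be the values of the two functionals on them, with $K=\emptyset$. We prove that
\begin{equation}
\label{eq:four}
I(a;b)+(2^s-1)(\square+s\Delta)\ge0 .
\end{equation}
To deduce the lemma, apply \eqref{eq:four} conditionally on each value of $X_K$
and average. Then use $I(X_a;X_b|X_K)\le\h(\N)$ and pass to the closure.

For a random variable $W$, put $D(W)=I(a;W|b)+I(b;W|a)$. Thus
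$\Delta=D(c)+D(d)$. Call $W$ \emph{admissible} if it is independent of $(c,d)$
given $(a,b)$. For admissible $W$, the function $\iota(S)=I(W;S)$ is monotone and
satisfies $\iota(cd)\le\iota(ab)=\iota(abc)=\iota(abd)$. Its Ingleton expression
is therefore at least
\[
\iota(a)+\iota(b)-2\iota(ab)=-D(W).
\]
Since $H(S|W)=H(S)-\iota(S)$, the Ingleton expression conditioned on $W$ is at
most $\square+D(W)$. Dropping the term $I(c;d|W)$ gives
\begin{equation}
\label{eq:step}
I(a;b|W,c)+I(a;b|W,d)\le I(a;b|W)+\square+D(W).
\end{equation}
Admissibility also gives $H(W,c|a,b)=H(W|a,b)+H(c|a,b)$. With subadditivity of
entropy, this yields $D((W,c))\le D(W)+D(c)\le D(W)+\Delta$. The same bound
holds for $(W,d)$.

Let $W_0$ be constant. Given an admissible $W_j$, choose whichever of $(W_j,c)$
and $(W_j,d)$ gives the smaller term on the left of \eqref{eq:step}. Let
$W_{j+1}$ be an admissible variable with the same conditional distribution given
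$(a,b)$ as the chosen pair. Both $D(W)$ and $I(a;b|W)$ depend only on the
distribution of $(a,b,W)$. Hence $D(W_j)\le j\Delta$, and the numbers
$\beta_j=I(a;b|W_j)$ satisfy
\[
2\beta_{j+1}\le\beta_j+\square+s\Delta\qquad(0\le j<s).
\]
Multiplying by $2^j$ and summing gives
$0\le2^s\beta_s\le\beta_0+(2^s-1)(\square+s\Delta)$, which is \eqref{eq:four}.
\hfill$\Box$

\subsection*{B. Proof of Lemma \ref{lem:two}}

For each group in Proposition \ref{prop:class}, we give an invariant family of
$z$-sets with $2\le z\le m-2$. Apart from four cases, distinct members have
distance at least $4$, and Proposition \ref{prop:imp}(1) applies. In the four
remaining cases the distance is at least $3$. They are treated at the end.

\medskip\noindent\underline{Affine groups:}
For $e\ge2$, take the affine hyperplanes. Their distances are at least
$r^{e-2}(r-1)$, which is at least $4$ when $r^e\ge15$.

For $e=1$ we have $r\ge17$. Let $\chi$ be the quadratic character. Take the sets
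$Z_{t,\eta}=\{x:\chi(x-t)=\eta\}$ with $t\in\F_r$ and $\eta=\pm1$, each of size
$(r-1)/2$. The two sets with the same $t$ are disjoint. For $t\ne t'$, the
identity $\sum_x\chi((x-t)(x-t'))=-1$ \cite[Ch.~5]{LN97} gives
\[
4|Z_{t,\eta}\cap Z_{t',\eta'}|
=\sum_{x\ne t,t'}\bigl(1+\eta\chi(x-t)\bigr)\bigl(1+\eta'\chi(x-t')\bigr)
\le r+1 .
\]
The distance is thus at least $(r-3)/4>3$.

\medskip\noindent\underline{Projective groups with $e\ge3$:}
Take the hyperplanes. Their distance is $r^{e-2}$, which is at least $4$ when
$m\ge15$.

\medskip\noindent\underline{Projective groups with $e=2$ and $r$ odd:}
Here $r\ge17$. For an irreducible binary quadratic form $f$ over $\F_r$, the
sign $\chi(f(x))$ is well defined at each point $x$ of the projective line. Let
$Z_f$ be the set of points where it equals $1$. The family of these sets is
invariant. Such a form is equivalent to the norm form of $\F_{r^2}$, so it takes
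all nonzero values equally often. Hence $|Z_f|=(r+1)/2$.

Proportional forms give equal or complementary sets. If $f$ and $f'$ are not
proportional, then $ff'$ is a squarefree quartic, and the curve $y^2=ff'$ has
genus one. The Hasse--Weil bound \cite[Ch.~5]{St09} says that its number of
rational points differs from $r+1$ by at most $2\sqrt r$. Therefore
\[
r+1-4\,\dist(Z_f,Z_{f'})=\sum_x\chi\bigl(f(x)f'(x)\bigr)\le2\sqrt r .
\]
The distance is at least $3$ for $r=17,19$, and at least $4$ for $r\ge23$.

\medskip\noindent\underline{Projective groups with $e=2$ and $r$ even:}
For $r=16$, the images of $\F_4\cup\{\infty\}$ form an $S(3,5,17)$, whose members
have distance at least $3$.

For $r\ge32$, let $\psi(x)=(-1)^{\mathrm{Tr}(x)}$, where $\mathrm{Tr}$ is the
trace to $\F_2$. Take the orbit of $Z=\{x\in\F_r:\psi(x)=-1\}$, a set of size
$r/2$. Field automorphisms fix $Z$, so it suffices to compare $Z$ with
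$\tau^{-1}(Z)$ for $\tau\in\mathrm{PGL}_2(r)$. If $\tau$ fixes $\infty$, both
sets are affine hyperplanes over $\F_2$. They are then equal or at distance at
least $r/4$. Otherwise $\tau(x)=\alpha+\beta/(x-t)$ with $\beta\ne0$, and
\begin{align*}
4|Z\cap\tau^{-1}(Z)|
&=\sum_{x\in\F_r\setminus\{t\}}\bigl(1-\psi(x)\bigr)\bigl(1-\psi(\tau(x))\bigr)\\
&=r-1+\psi(t)+\psi(\alpha)+\psi(t+\alpha)\sum_{y\ne0}\psi(y+\beta/y).
\end{align*}
The last sum is a Kloosterman sum, of absolute value at most $2\sqrt r$
\cite[Ch.~5]{LN97}. The distance is thus at least $(r-1-2\sqrt r)/4>4$.

\medskip\noindent\underline{Steiner systems:}
The members of an $S(t,z,m)$ have distance at least $z-t+1$. This is at least
$4$ for all the listed systems except $S(2,4,28)$, for which it is $3$.

\medskip\noindent\underline{Symplectic groups:}
Let $B$ be the symplectic form. For each nonzero vector $v$, let $Z_v$ be the
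set of forms $f\in\M$ with $f(v)=1$. The group is transitive on nonzero vectors,
so double counting gives
\[
|Z_v|=\frac{m(2^{2e}-m)}{2^{2e}-1}=2^{2e-2}\ge16,\qquad
m-|Z_v|=2^{2e-2}\pm2^{e-1}\ge12 .
\]
For $v\ne w$, we have $f(v)+f(w)=f(v+w)+B(v,w)$. So the symmetric difference of
$Z_v$ and $Z_w$ is $Z_{v+w}$ or its complement. The distance is at least $6$.

\medskip\noindent\underline{The groups $\mathrm{HS}$ and $\mathrm{Co}_3$:}
The blocks of the symmetric design have distance $50-14=36$. The supports of the
words of weight $100$ in the linear code have distance at least $50$.

\medskip\noindent\underline{The four remaining cases:}
Here $(m,z)$ is $(17,5)$, $(18,9)$, $(20,10)$ or $(28,4)$. The corresponding
values of $1+z(m-z)$ are $61$, $2\cdot41$, $101$ and $97$. Each has a prime
factor larger than $m$, so Proposition \ref{prop:imp}(2) applies. \hfill$\Box$

\begin{thebibliography}{99}

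\bibitem{ZY97}
Z. Zhang and R. W. Yeung, ``A non-Shannon-type conditional inequality of
information quantities,'' \emph{IEEE Trans. Inf. Theory}, vol. 43,
pp. 1982--1986, 1997.

\bibitem{ZY98}
Z. Zhang and R. W. Yeung, ``On characterization of entropy function via
information inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol. 44,
pp. 1440--1452, 1998.

\bibitem{M07a}
F. Mat\'u\v{s}, ``Infinitely many information inequalities,'' in \emph{Proc.
IEEE Int. Symp. Inf. Theory}, 2007, pp. 41--44.

\bibitem{GMM17}
A. G\'omez, C. Mej\'ia and J. A. Montoya, ``Defining the almost-entropic regions
by algebraic inequalities,'' \emph{Int. J. Inf. Coding Theory}, vol. 4,
pp. 1--18, 2017.

\bibitem{T26}
Y. Takahashi, ``itp-entropy-region,'' Lean proof, pull request 34235 to the
GitHub repository lefttosolve2/open-math-agents, Nov. 2026, as reported in
\cite{Cs26}.

\bibitem{Cs26}
L. Csirmaz, ``From Ruzsa--Szemer\'edi graphs to non-semialgebraicity of the
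entropy region,'' arXiv:2612.21228, 2026.

\bibitem{DFZ11}
R. Dougherty, C. Freiling and K. Zeger, ``Non-Shannon information inequalities
in four random variables,'' arXiv:1104.3602, 2011.

\bibitem{RS78}
I. Z. Ruzsa and E. Szemer\'edi, ``Triple systems with no six points carrying
three triangles,'' \emph{Colloq. Math. Soc. J\'anos Bolyai}, vol. 18,
pp. 939--945, 1978.

\bibitem{CY16}
Q. Chen and R. W. Yeung, ``Partition-symmetrical entropy functions,''
\emph{IEEE Trans. Inf. Theory}, vol. 62, 2016; arXiv:1407.7405.

\bibitem{ACW16}
J. Apte, Q. Chen and J. M. Walsh, ``Symmetries in the entropy space,'' in
\emph{Proc. IEEE Inf. Theory Workshop}, 2016.

\bibitem{LLC24}
Z. Li, S. Liu and Q. Chen, ``Symmetric entropy regions of degrees six and
seven,'' arXiv:2404.18656, 2024.

\bibitem{CSLT16}
J. Chen, A. Salimi, T. Liu and C. Tian, ``Orbit-entropy cones and extremal
pairwise orbit-entropy inequalities,'' in \emph{Proc. IEEE Int. Symp. Inf.
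Theory}, 2016, pp. 2614--2618.

\bibitem{BCR98}
J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}. Springer,
1998.

\bibitem{K72}
W. M. Kantor, ``$k$-homogeneous groups,'' \emph{Math. Z.}, vol. 124,
pp. 261--265, 1972.

\bibitem{DM96}
J. D. Dixon and B. Mortimer, \emph{Permutation Groups}. Springer, 1996.

\bibitem{H69}
G. Higman, ``On the simple group of D. G. Higman and C. C. Sims,''
\emph{Illinois J. Math.}, vol. 13, pp. 74--80, 1969.

\bibitem{HPPT93}
W. Haemers, C. Parker, V. Pless and V. Tonchev, ``A design and a code invariant
under the simple group $\mathrm{Co}_3$,'' \emph{J. Combin. Theory Ser. A},
vol. 62, pp. 225--233, 1993.

\bibitem{M07b}
F. Mat\'u\v{s}, ``Two constructions on limits of entropy functions,''
\emph{IEEE Trans. Inf. Theory}, vol. 53, pp. 320--330, 2007.

\bibitem{S79}
A. Shamir, ``How to share a secret,'' \emph{Commun. ACM}, vol. 22,
pp. 612--613, 1979.

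\bibitem{B46}
F. A. Behrend, ``On sets of integers which contain no three terms in
arithmetical progression,'' \emph{Proc. Nat. Acad. Sci. USA}, vol. 32,
pp. 331--332, 1946.

\bibitem{LN97}
R. Lidl and H. Niederreiter, \emph{Finite Fields}, 2nd ed. Cambridge Univ.
Press, 1997.

\bibitem{St09}
H. Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd ed. Springer,
2009.

\end{thebibliography}
\end{document}
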